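\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathscr A}
\newcommand{\sT}{\mathscr T}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\D}{\mathrm D}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\im}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nn}{\mathsf n}
\newcommand{\oo}{\mathsf o}
\newcommand{\eps}{\varepsilon}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
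\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{OQ}[theorem]{Open Question}

\begin{document}
\title[KMS-inequalities without ellipticity]{Korn-Maxwell-Sobolev inequalities without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of linear maps $\sA,\sT$ on $\R^{m\times3}$ for which
\[
\norm{\sT[P]}_{\lebe^{p^*}(\R^3)}\le c\,\big(\norm{\sA[P]}_{\lebe^{p^*}(\R^3)}+\norm{\Curl P}_{\lebe^p(\R^3)}\big)
\]
holds in the full range $1\le p<3$. More generally, we determine when one homogeneous constant coefficient system on $\R^3$ controls another in every $\lebe^q$, $1<q<\infty$. No ellipticity or rank condition is assumed. The criterion is algebraic, and it also gives the critical exponent whenever the estimate holds for some $q>4$. Every rational number above $4$ occurs as a critical exponent. For $3\times3$ matrices the inequality holds, at any given $p$, exactly if $\sA$ bounds $\sT$ on rank-one matrices. For $n\times n$ matrices with $n\geq4$ this test is insufficient at every exponent except $p^*=2$.
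\end{abstract}
\maketitle

\section{Introduction}
Korn's inequality bounds the gradient of a displacement by its symmetric part, and it is the source of coercivity in linear elasticity and viscous flow. Gradient plasticity and the theory of dislocations work with matrix fields that are not gradients. There the same role is played by the \emph{Korn-Maxwell-Sobolev} (KMS) inequalities
\begin{equation}\label{eq:elliptic}
\norm{P}_{\lebe^{p^*}(\R^n)}\le c\,\big(\norm{\sA[P]}_{\lebe^{p^*}(\R^n)}+\norm{\Curl P}_{\lebe^p(\R^n)}\big),\qquad P\in\hold_c^\infty(\R^n;\R^{m\times n}),
\end{equation}
where $p^*=\frac{np}{n-p}$ and the \emph{part map} $\sA$ is linear; see \cite{CG,GLP,GS,NPW}. \textsc{Gmeineder, Lewintan \& Neff} \cite{GLN} proved that, for $n\ge3$ and $1\le p<n$, inequality \eqref{eq:elliptic} is equivalent to the ellipticity of $u\mapsto\sA[\D u]$, that is, to the absence of rank-one matrices from $\ker\sA$. Other incompatibilities than $\Curl$ were treated in \cite{GLN2,GLV}, again in the elliptic setting. \textsc{Lewintan \& Stephan} \cite{LS} reached operators of constant rank, with a nonlocal correction on the left-hand side.

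Ellipticity is lost as soon as a material has one soft simple shear, such as a freely gliding slip system. Then $P$ as a whole is out of reach, and one wants to know which of its parts are still controlled. We thus ask for which pairs of part maps
\begin{equation}\label{KMS}\tag{KMS$_p$}
\norm{\sT[P]}_{\lebe^{p^*}(\R^n)}\le c\,\big(\norm{\sA[P]}_{\lebe^{p^*}(\R^n)}+\norm{\Curl P}_{\lebe^p(\R^n)}\big),\qquad P\in\hold_c^\infty(\R^n;\R^{m\times n}).
\end{equation}
On gradients, and with the induced operators $\A u=\sA[\D u]$ and $\T u=\sT[\D u]$, this becomes
\begin{equation}\label{K}\tag{K$_q$}
\norm{\T u}_{\lebe^q(\R^n)}\le c\,\norm{\A u}_{\lebe^q(\R^n)},\qquad u\in\hold_c^\infty(\R^n;V).
\end{equation}
Inequality \eqref{K} makes sense for any two homogeneous constant coefficient operators of the same order. It is the scale invariant form of the comparison problem of \textsc{H\"ormander} \cite{Ho}, whose $\lebe^2$-theory on bounded sets was recently extended to systems by \textsc{Curc\u a \& Rai\c t\u a} \cite{CR}. Plane waves give the necessary condition
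\begin{equation}\label{R}\tag{R}
|\T[\xi]v|\le c\,|\A[\xi]v|\qquad\text{for all }\xi\in\R^n,\ v\in V.
\end{equation}
For part maps, \eqref{R} says that $|\sT[X]|\le c|\sA[X]|$ for all matrices $X$ of rank one. It is sufficient if $q=2$. It is also sufficient for $1<q<\infty$ if $\A$ has constant rank, by Calder\'on-Zygmund theory; see \cite{GR,Mu}. For $q=1$ only the trivial inequalities hold \cite{KK,Or}.

Beyond these cases, we are not aware of an earlier characterisation in dimension $n\geq3$. There are two obstacles. First, bounded rational functions need not be Fourier multipliers, as shown by \textsc{Littman, McCarthy \& Rivi\`ere} \cite{LMR} and \textsc{Kenig \& Tomas} \cite{KT}. Second, for systems \eqref{K} is not a question about a given multiplier. The equation
\begin{equation}\label{eq:factor}
M(\xi)\,\A[\xi]=\T[\xi]
\end{equation}
has many solutions, the least squares solution can fail to be an $\lebe^q$-multiplier even when \eqref{K} is trivial, and \eqref{K} gives no evident reason for a better solution to exist. In particular, neither duality nor interpolation applies to \eqref{K}.

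In this paper we solve the classification problem for the full range of exponents in the physical dimension $n=3$, for systems of any order and size.

\section{Main results}
Throughout, $\A$ and $\T$ are homogeneous constant coefficient operators of the same order $k\geq1$, from $V$ to $W$ and from $V$ to $Z$, respectively.

\subsection{Arbitrary systems in three dimensions}
Our criterion tests \eqref{eq:factor} at finitely many frequencies which approach one another along curved arcs. A \emph{chart} consists of a basis $(e_0,e_1,e_2)$ of $\R^3$ and a rational number $\beta>1$, and we put
\begin{equation}\label{eq:chart}
\xi(t,s)=e_0+t\,e_1+t^\beta s\,e_2 .
\end{equation}
A \emph{cluster} is a chart together with finitely many real semialgebraic functions $s_i(t)$ which tend to $1$ as $t\searrow0$.

\begin{definition}\label{def:dom}
Let $0\le\alpha\le\frac12$. We call $\T$ \emph{$\alpha$-dominated} by $\A$ if \eqref{R} holds and if, for every cluster, there are a constant $C$ and linear maps $M_i(t)\colon W\to Z$ such that for all $i,j$ and all small $t>0$
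\begin{equation}\label{eq:dom}
\begin{gathered}
M_i(t)\,\A[\xi(t,s_i(t))]=\T[\xi(t,s_i(t))],\\
|M_i(t)|\le C,\qquad |M_i(t)-M_j(t)|\le C\,|s_i(t)-s_j(t)|^\alpha .
\end{gathered}
\end{equation}
\end{definition}
For fixed $s$ the rays through $\xi(t,s)$ sweep out a curved cone, so \eqref{eq:dom} is a H\"older condition across such cones. It becomes stronger as $\alpha$ grows, and for $\alpha=0$ it reduces to \eqref{R}.

\begin{theorem}[The full range of exponents]\label{thm:full}
Let $n=3$. The following are equivalent:
\begin{enumerate}
\item \eqref{K} holds for all $1<q<\infty$.
\item \eqref{K} holds for an unbounded set of exponents $q<\infty$.
\item $\T$ is $\frac12$-dominated by $\A$.
\item For every $1<q<\infty$, some Fourier multiplier $M$ of $\lebe^q(\R^3)$ solves \eqref{eq:factor} almost everywhere.
\end{enumerate}
If $\A,\T$ are induced by part maps on $\R^{m\times3}$, these conditions are also equivalent to
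\begin{enumerate}[resume]
\item \eqref{KMS} holds for all $1\le p<3$.
\end{enumerate}
\end{theorem}

This follows from a finer statement. If \eqref{R} holds, we define
\[
\alpha_*=\sup\big\{\alpha\in[0,\tfrac12]\mid \T\text{ is $\alpha$-dominated by }\A\big\},\qquad q_*=\frac4{1-2\alpha_*}\in[4,\infty].
\]

\begin{theorem}[The critical exponent]\label{thm:critical}
Let $n=3$ and suppose that \eqref{R} holds.
\begin{enumerate}
\item \eqref{K} fails for $q_*<q<\infty$.
\item If $\alpha_*>0$, then \eqref{K} holds for $q_*'<q<q_*$, and for each such $q$ equation \eqref{eq:factor} is solved by a Fourier multiplier of $\lebe^q(\R^3)$.
\end{enumerate}
For part maps with $\alpha_*>0$ and $1\leq p<3$, inequality \eqref{KMS} therefore holds if $p^*<q_*$ and fails if $p^*>q_*$. Every rational number in $[4,\infty)$ is the exponent $q_*$ of a pair of part maps on some $\R^{m\times3}$.
\end{theorem}

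Thus duality and interpolation are restored above the exponent $4$. For instance, \eqref{KMS} for a single $p>\frac{12}7$ implies \eqref{KMS} for all smaller $p$, including the limiting case $p=1$.

\subsection{Square matrices in all dimensions}
For the $3\times3$ matrices of continuum mechanics the answer is much simpler, and it is complete at each individual exponent. It does not survive in higher dimensions.

\begin{theorem}[The rank-one test]\label{thm:square}\
\begin{enumerate}
\item Let $\sA,\sT$ be part maps on $\R^{3\times3}$, and fix $1\le p<3$ and $1<q<\infty$. Then each of \eqref{KMS} and \eqref{K} is equivalent to
\[
|\sT[a\otimes b]|\le c\,|\sA[a\otimes b]|\qquad\text{for all }a,b\in\R^3 .
\]
\item For every $n\ge4$ there are part maps on $\R^{n\times n}$ which satisfy this rank-one inequality, and for which \eqref{K} holds only if $q=2$ and \eqref{KMS} only if $p^*=2$.
\end{enumerate}
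\end{theorem}

For $\sT=\mathrm{Id}$, part (a) is the three-dimensional theorem of \cite{GLN,GS}.

\subsection{Inequalities with an arbitrarily small loss}
If $\alpha_*=0$, then \eqref{K} may fail for every $q\ne2$, see Example~\ref{ex:schr}. Between the exponents $\frac43$ and $4$, however, it can only fail narrowly.

\begin{theorem}\label{thm:loss}
Let $n=3$ and $\frac43\le q\le4$. Then \eqref{R} holds if and only if for every $0<\theta<1$
\begin{equation}\label{eq:loss}
\norm{\T u}_{\lebe^q}\le c_\theta\,\norm{\A u}_{\lebe^q}^{1-\theta}\,\norm{\D^ku}_{\lebe^q}^\theta,\qquad u\in\hold_c^\infty(\R^3;V).
\end{equation}
For part maps satisfying \eqref{R}, and for $1\le p\le\frac{12}7$, we likewise have
\[
\norm{\sT[P]}_{\lebe^{p^*}}\le c_\theta\big(\norm{\sA[P]}_{\lebe^{p^*}}+\norm{\Curl P}_{\lebe^p}\big)^{1-\theta}\norm P_{\lebe^{p^*}}^\theta .
\]
\end{theorem}

Figure~\ref{fig} summarises the outcome. The cases which we do not decide are listed in Open Question~\ref{OQ}.

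\begin{figure}[h]
\begin{tabular}{c|c|c}
&$1\le p\le\frac{12}7$&$\frac{12}7<p<3$\\[2pt]\hline
\eqref{R} fails&false&false\\
$\alpha_*=0$&true with arbitrarily small loss&false\\
$0<\alpha_*<\frac12$&true&true if $p^*<q_*$, false if $p^*>q_*$\\
$\alpha_*=\frac12$&true&true
\end{tabular}
\caption{Inequality \eqref{KMS} for arbitrary part maps on $\R^{m\times3}$.}\label{fig}
\end{figure}

\begin{remark}[Sources of the method]
The analytic input is the local smoothing theorem of \textsc{Guth, Wang \& Zhang} \cite{GWZ}, in the version for general cones due to \textsc{Gao, Liu, Miao \& Xi} \cite{GLMX}. Its use for a single cone multiplier is standard, cf.\ \cite{PrS}. Our test functions are modelled on the example of \textsc{Herz} \cite{He}. Grouping Puiseux roots into a tree is familiar from \textsc{Phong \& Stein} \cite{PS}. Finite point tests for regular solutions of linear equations, and the role of Helly's theorem in them, come from Whitney-type problems; see \textsc{Fefferman \& Luli} \cite{FL}. The main work here is to extract such a test from \eqref{K}, and to build from it a solution of \eqref{eq:factor} for which the two exponents match. The proof of Theorem~\ref{thm:square} does not use local smoothing.
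\end{remark}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains notation and the quoted results. The necessity and the sufficiency of domination are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}. Section~\ref{sec:square} treats square matrices, and Section~\ref{sec:loss} gives the proof of Theorem~\ref{thm:loss} and the examples. Two auxiliary reductions are placed in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
The spaces $V,W,Z$ are finite dimensional Hilbert spaces. Except in Proposition~\ref{prop:cubic}, real operators are complexified, which only affects the constants. The symbol of $\A=\sum_{|\gamma|=k}\A_\gamma\partial^\gamma$ is $\A[\xi]=\sum\xi^\gamma\A_\gamma$. We fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$, and we set
\[
\phi(t)=\chi(t)-\chi(2t),\qquad \alpha(q)=\tfrac12-\tfrac2q\quad(4\le q<\infty).
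\]

We write $\Op(M)$ for the operator with symbol $M$, and $\M_q$ for the algebra of $\lebe^q$-multipliers, $1<q<\infty$. Matrices are treated entrywise. The norm of $\M_q$ is invariant under linear changes of variables, $\M_q\subset\M_r$ for $r$ between $q$ and $q'$, and $\M_q$ contains the indicator functions of half-spaces.

A function $\mu(x,y)$ of two positive variables satisfies \emph{Marcinkiewicz bounds} on a set if $(x\partial_x)^i(y\partial_y)^l\mu$ is bounded there for $i+l\le3$. Suppose that this holds on $(0,\infty)^2$, and that $x,y$ are products of real powers of linear coordinates $\xi_0,\xi_1,\xi_2>0$. Then $\mu$, extended by zero outside the octant, lies in every $\M_q$ by the Marcinkiewicz theorem \cite[Ch.~IV]{St}.

\subsection{Puiseux functions}
A \emph{Puiseux function} is a semialgebraic function of small $t>0$. We use the following standard facts \cite{BCR,vdD}.
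\begin{itemize}
\item[(P1)] A Puiseux function $f$ is a convergent series $\sum_{i\ge i_0}f_it^{i/L}$. Hence $f=O(t^\gamma)$ implies $(t\partial_t)^jf=O(t^\gamma)$ for all $j$. If $f=O(t^{\gamma-\eps})$ for all $\eps>0$, then $f=O(t^\gamma)$.
\item[(P2)] Infima and suprema over semialgebraic families are semialgebraic. Every semialgebraic family of nonempty sets has a semialgebraic selection.
\item[(P3)] The complex roots of a polynomial with Puiseux coefficients are Puiseux functions.
\end{itemize}

\subsection{Auxiliary bounds}
\begin{lemma}\label{lem:helm}
For part maps, $n\ge3$ and $1\le p<n$, inequality \eqref{KMS} is equivalent to \eqref{K} with $q=p^*$.
\end{lemma}
\begin{proof}
For one direction take $P=\D u$. For the other we argue as in \cite[Sec.~5]{GLN}. In the Helmholtz decomposition $P=\D u+P_{\mathrm{Div}}$, the first term is an $\lebe^{p^*}$-limit of gradients of test functions, and
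\begin{equation}\label{eq:helm}
\norm{P_{\mathrm{Div}}}_{\lebe^{p^*}}\le c\min\big\{\norm{\Curl P}_{\lebe^p},\norm P_{\lebe^{p^*}}\big\}.
\end{equation}
Here the bound by $\Curl P$ is fractional integration if $p>1$, and the estimate of \textsc{Bourgain \& Brezis} \cite{BB} if $p=1$. Now apply \eqref{K} to $u$.
\end{proof}

The next lemma is a form of the restriction principle of \textsc{de Leeuw} \cite{dL}.

\begin{lemma}\label{lem:restrict}
Inequality \eqref{K} implies \eqref{R}. Moreover, let $f_0,f_1,f_2\in\R^n$ be linearly independent, and let $\A',\T'$ be the operators on $\R^2$ with the multipliers $\A[f_0+\zeta_1f_1+\zeta_2f_2]$ and $\T[f_0+\zeta_1f_1+\zeta_2f_2]$. Then \eqref{K} implies, with the same constant,
\[
\norm{\T'U}_{\lebe^q(\R^2)}\le c\,\norm{\A'U}_{\lebe^q(\R^2)},\qquad U\in\mathrm W^{k,q}(\R^2;V).
\]
\end{lemma}
\begin{proof}
Complete the $f_j$ to a basis and put $y_j=\langle f_j,x\rangle$. For test functions $U$ and $\varphi$, insert $u=e^{\im y_0}\varphi(\eps y_0,\eps y_3,\dots,\eps y_{n-1})U(y_1,y_2)$ into \eqref{K}, normalise, and let $\eps\to0$. Then use density. The functions $e^{\im\langle\xi,x\rangle}\varphi(\eps x)v$ give \eqref{R} in the same way.
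\end{proof}

We quote three results from harmonic analysis. The first is the rescaled form of \cite[Thm.~1.4]{GLMX}, which extends \cite{GWZ}. For real $g\in\hold^\infty((0,\infty))$ put $\Phi_g(\xi_0,\xi_1)=\xi_0\,g(\xi_1/\xi_0)$. For $a\in\hold_c^\infty((0,\infty)^2)$ let $L_q(g,a,R)$ be the norm of
\[
\lebe^q(\R^2)\ni f\longmapsto\Op(e^{\im\tau\Phi_g}a)f\in\lebe^q\big(\R^2\times\{|\tau|\le R\}\big).
\]

\begin{lemma}[Local smoothing]\label{lem:GWZ}
If $g''>0$, $4\le q<\infty$ and $\eps>0$, then $L_q(g,a,R)\le c\,R^{\frac1q+\alpha(q)+\eps}$ for $R\ge1$, where $c=c(g,a,q,\eps)$.
\end{lemma}

\begin{lemma}[{\textsc{Seeger}, \cite[Thm.~1]{Se}}]\label{lem:seeger}
Let $1<q<\infty$ and let $M$ be homogeneous of degree zero on $\R^3$. If $\phi(|\xi|)M$ has $\M_q$-norm at most $B_1$ and $\hold^2$-norm at most $B_2$, then
\[
\norm M_{\M_q}\le c_q\,B_1\big(\log(2+B_2/B_1)\big)^{|1/q-1/2|}.
\]
\end{lemma}

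\begin{lemma}[{\textsc{Kenig \& Tomas}, \cite{KT}}]\label{lem:KT}
The function $(\zeta_1-\zeta_2^2+\im)^{-1}$ is a multiplier of $\lebe^q(\R^2)$ only if $q=2$.
\end{lemma}

The last result rests on the Kakeya construction of \textsc{Fefferman} \cite{Fe}. Since $\Op(\zeta_1-\zeta_2^2+\im)$ is a bijection of the Schwartz space, it shows that
\begin{equation}\label{eq:KT}
\norm\varphi_{\lebe^q(\R^2)}\le c\,\norm{\Op(\zeta_1-\zeta_2^2+\im)\varphi}_{\lebe^q(\R^2)}\quad\text{for all Schwartz functions }\varphi
\end{equation}
is false unless $q=2$.

\section{Sharp KMS-inequalities: Necessity of domination}\label{sec:nec}
\begin{proposition}\label{prop:nec}
Let $n=3$ and $4<q<\infty$. If \eqref{K} holds, then $\T$ is $\alpha$-dominated by $\A$ for every $0\le\alpha<\alpha(q)$.
\end{proposition}
\begin{proof}
Condition \eqref{R} holds by Lemma~\ref{lem:restrict}. We may take $\alpha$ rational and, treating the components of $\T$ separately, $Z=\C$. Fix a cluster with distinct functions $s_i$. By (P1), $|s_i-s_j|$ is comparable to $t^{k_{ij}}$ for some rational $k_{ij}>0$. We abbreviate $A_i(t)=\A[\xi(t,s_i(t))]$ and $T_i(t)=\T[\xi(t,s_i(t))]$.

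\emph{Step 1: Duality.} For fixed $t$, equip the tuples $(M_i)$ of linear forms on $W$ with the norm
\[
\max\Big\{\max_i|M_i|,\ \max_{i<j}t^{-\alpha k_{ij}}|M_i-M_j|\Big\}.
\]
By \eqref{R}, the equations $M_iA_i=T_i$ are solvable. Let $C_\alpha(t)$ be the least norm of a solution. This is a Puiseux function, and we have to show that it is bounded.

By the Hahn-Banach theorem, some linear functional of norm at most one vanishes on the solutions of $M_iA_i=0$ and equals $C_\alpha(t)$ on the solutions of $M_iA_i=T_i$. By the first property it has the form $\sum_iM_iA_iv_i$ with $v_i\in V$. By the norm bound it also has the form
\[
\sum_iM_iw_i+\sum_{i<j}t^{-\alpha k_{ij}}(M_i-M_j)w_{ij},\qquad \sum_i|w_i|+\sum_{i<j}|w_{ij}|\le1 .
\]
Consequently, for all complex numbers $z_i$,
\begin{equation}\label{eq:cert}
\sum_iT_iv_i=C_\alpha(t),\qquad
\sum_iz_iA_iv_i=\sum_iz_iw_i+\sum_{i<j}t^{-\alpha k_{ij}}(z_i-z_j)w_{ij}.
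\end{equation}
By (P2), we may choose $v_i,w_i,w_{ij}$ as Puiseux functions of $t$. The $v_i$ may be very large, but $w_i$, $w_{ij}$ and their images under $t\partial_t$ are bounded.

\emph{Step 2: A focusing field.} Fix $0\le\psi\in\hold_c^\infty((1,2))$ with integral one. For small $t$ put $\gamma_i(\sigma)=(\sigma,\sigma^\beta s_i(\sigma t))$ and
\[
U(y)=\sum_i\int\psi(\sigma)\,v_i(\sigma t)\,e^{\im\langle\gamma_i(\sigma),y\rangle}\dif\sigma,\qquad y\in\R^2 .
\]
As $t\to0$, the curves $\gamma_i$ and their convex combinations converge smoothly on $[1,2]$ to $(\sigma,\sigma^\beta)$, whose curvature does not vanish. For each of these curves $\gamma$, van der Corput's lemma gives
\begin{equation}\label{eq:vdC}
\Big|\int_1^2b(\sigma)e^{\im\langle\gamma(\sigma),y\rangle}\dif\sigma\Big|\le c\,\norm b_{\hold^1}(1+|y|)^{-1/2},
\end{equation}
with $c$ independent of $t$. Since $q>4$, it follows that $U\in\mathrm W^{k,q}(\R^2;V)$.

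We use Lemma~\ref{lem:restrict} with $(f_0,f_1,f_2)=(e_0,te_1,t^\beta e_2)$. The frequency $\gamma_i(\sigma)$ then corresponds to $\xi(\sigma t,s_i(\sigma t))$. By \eqref{eq:cert},
\[
\T'U(0)=\int\psi(\sigma)\,C_\alpha(\sigma t)\dif\sigma ,
\]
and $\A'U(y)$ is the sum of the integrals
\[
I_i=\int\psi\,w_i(\sigma t)\,e^{\im\langle\gamma_i,y\rangle}\dif\sigma,\qquad
I_{ij}=\int\psi\,\frac{w_{ij}(\sigma t)}{(\sigma t)^{\alpha k_{ij}}}\big(e^{\im\langle\gamma_i,y\rangle}-e^{\im\langle\gamma_j,y\rangle}\big)\dif\sigma .
\]
Estimate \eqref{eq:vdC} bounds $|I_i|$ and $t^{\alpha k_{ij}}|I_{ij}|$ by $c(1+|y|)^{-1/2}$. We can also write the difference of exponentials as
\[
\im\langle\gamma_i-\gamma_j,y\rangle\int_0^1e^{\im\langle\vartheta\gamma_i+(1-\vartheta)\gamma_j,y\rangle}\dif\vartheta ,
\]
where $\norm{\gamma_i-\gamma_j}_{\hold^1}\le c\,t^{k_{ij}}$ by (P1). The two bounds combine to
\[
|I_{ij}|\le c\,t^{-\alpha k_{ij}}\min\{1,t^{k_{ij}}|y|\}\,(1+|y|)^{-1/2}\le c\,(1+|y|)^{\alpha-1/2}.
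\]
The last function lies in $\lebe^q(\R^2)$ precisely because $\alpha<\alpha(q)$. The spectrum of $U$ lies in a fixed ball, so Bernstein's inequality and Lemma~\ref{lem:restrict} yield
\[
\int\psi(\sigma)\,C_\alpha(\sigma t)\dif\sigma\le c\,\norm{\T'U}_{\lebe^q}\le c\,\norm{\A'U}_{\lebe^q}\le c
\]
uniformly in $t$. Hence $C_\alpha$ does not tend to infinity, and by (P1) it is bounded.
\end{proof}

\section{Sharp KMS-inequalities: Sufficiency of domination}\label{sec:suff}
In this section $n=3$ and \eqref{R} holds. Let $\A[\xi]^\dagger$ be the Moore-Penrose inverse. At the points where $\A[\xi]$ has its maximal rank, put
\[
M_0(\xi)=\T[\xi]\,\A[\xi]^\dagger,\qquad \Pi(\xi)=\A[\xi]\,\A[\xi]^\dagger .
\]
These functions are bounded, homogeneous of degree zero, and rational \cite{De}. Write the real and imaginary parts of their entries in lowest terms. By boundedness, each real zero of a denominator is a zero of its numerator, and coprime forms in three variables have only finitely many common lines of zeros. Hence there is a real form $\cD$, \emph{with finitely many zeros on the unit sphere}, such that $\cD M_0$ and $\cD\Pi$ are polynomials. We extend $M_0$ and $\Pi$ by continuity to $\{\cD\ne0\}$. There
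\begin{equation}\label{eq:general}
M=M_0+N(\mathrm{Id}-\Pi)
\end{equation}
solves \eqref{eq:factor} for every matrix function $N$. Our task is to choose $N$ well.

\subsection{Localisation to horns}
The \emph{horn} of size $\varrho\in(0,\frac14)$ of a chart is the set
\[
\{r\,\xi(t,s)\mid r>0,\ 0<t<\varrho,\ |s-1|<\varrho\}.
\]
Functions of $(t,s)$ are regarded as functions of $\xi=\xi_0e_0+\xi_1e_1+\xi_2e_2$ on the positive octant, through $t=\xi_1/\xi_0$ and $s=t^{-\beta}\xi_2/\xi_0$. They are extended by zero.

\begin{lemma}\label{lem:loc}
Let one horn be prescribed for every chart. Then there are finitely many of these horns $H_j$, and functions $\Theta_j$ vanishing outside $H_j$, such that the $\Theta_j$ and $(1-\sum_j\Theta_j)M_0$ belong to $\M_q$ for all $1<q<\infty$.

In particular, suppose that in every chart some $M_H\in\M_q$ solves \eqref{eq:factor} on some horn $H$. Then $(1-\sum\Theta_j)M_0+\sum\Theta_jM_{H_j}\in\M_q$ solves \eqref{eq:factor} almost everywhere.
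\end{lemma}
\begin{proof}
Fix a basis. On its positive octant put $x=\xi_1/\xi_0$ and $y=\xi_2/\xi_1$. Then $\Gamma_\eta=\{0<x,y<\eta\}$ is a polyhedral cone. Expand
\[
\cD(e_0+xe_1+xye_2)=\sum d_{il}x^iy^l .
\]
The quotient of two different nonzero terms either tends to $0$ or $\infty$ in modulus as $(x,y)\to0$, or it is a multiple of a nonzero power of $yx^{-\rho}$ for some rational $\rho>0$. Consider the finitely many bands $\{\Lambda^{-1}\le yx^{-\rho}\le\Lambda\}$ which arise in this way. If $\Lambda$ is large and $\eta$ is small, then at each point of $\Gamma_{2\eta}$ outside the bands one term exceeds twice the sum of the moduli of the others. There $|\cD|$ is comparable to $\sum|d_{il}|x^iy^l$.

Enlarge $\Lambda$ so that, for $(x,y)\in\Gamma_\eta$ outside the new bands, the box $[x,2x]\times[y,2y]$ avoids the old ones. On this box $|\cD|$ is comparable to a constant, and $|\cD M_0|\le c|\cD|$. All norms on polynomials of bounded degree on $[1,2]^2$ are equivalent. So $M_0$ satisfies Marcinkiewicz bounds on $\Gamma_\eta$ outside the bands.

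For each $\rho$ and each $s_0\in[\Lambda^{-1},\Lambda]$, the chart with basis $(e_0,e_1,s_0e_2)$ and $\beta=1+\rho$ has the coordinates $t=x$ and $s=yx^{-\rho}/s_0$. By compactness there are finitely many smooth functions $\vartheta_j(yx^{-\rho})$ which sum to one on the band, each compactly supported in the $s$-range of a prescribed horn. Decrease $\eta$ until it is smaller than the sizes of these horns, and until the supports for different $\rho$ are disjoint in $\Gamma_\eta$. Then the $\vartheta_j$ and $(1-\sum\vartheta_j)M_0$, with the sum taken over all bands, satisfy Marcinkiewicz bounds on $\Gamma_\eta$. Multiplying by $\chi(2x/\eta)\chi(2y/\eta)$, we see that on $\Gamma_{\eta/2}$ they agree with elements of $\bigcap_q\M_q$.

Finitely many of the cones $\Gamma_{\eta/2}$ cover $\R^3$ up to a null set. Indeed, take an orthonormal basis. Up to a plane, the two cones for $(e_0,e_1,\pm e_2)$ contain all directions near $e_0$ whose projection to $e_0^\perp$ points in a direction near $e_1$. Now use compactness, first in $e_1$ and then in $e_0$. We make the cones disjoint by taking differences. The indicator functions of the resulting sets lie in every $\M_q$, and their products with the corresponding $\vartheta_j$ are the required $\Theta_j$.
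\end{proof}

\subsection{Thin symbols}
Fix a chart, and let $\lambda>0$ and $\gamma\in\R$. We call a function of $(t,s)$ \emph{thin of type $(\lambda,\gamma)$} if for small $t$ it has the form
\[
F(t,s)=\mu\Big(t,\frac{s-\cc(t)}{t^\lambda}\Big).
\]
Here $\cc$ is a real Puiseux function with $\cc(0)=1$, the smooth function $\mu(t,\sigma)$ vanishes for $|\sigma|\ge2$, and $|(t\partial_t)^i\partial_\sigma^l\mu|\le c\,t^\gamma$ for $i+l\le5$.

\begin{lemma}\label{lem:thin}
Let $F$ be thin of type $(\lambda,\gamma)$, and let $4\le q<\infty$ and $\eps>0$. Then
\[
\norm{\phi(t/h)F}_{\M_q}\le c\,h^{\gamma-\lambda\alpha(q)-\eps}\qquad\text{for all small }h>0 .
\]
\end{lemma}
\begin{proof}
Replace $(\xi_1,\xi_2)$ by $(h\xi_1,h^\beta\xi_2)$, and put $R=h^{-\lambda}$, $g_h(x)=x^\beta\cc(hx)$ and $\xi'=(\xi_0,\xi_1)$. On $\{\frac12\le|\xi|\le2\}$ the symbol then agrees with
\[
B(\xi)=b\big(\xi',R(\xi_2-\Phi_{g_h}(\xi'))\big),
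\]
where $b$ is supported in a fixed compact subset of $(0,\infty)^2\times\R$ and $\norm b_{\hold^5}\le ch^\gamma$. We have $\norm B_{\hold^2}\le ch^\gamma R^2$. By Lemma~\ref{lem:seeger}, and since $\eps$ is arbitrary, it suffices to prove
\begin{equation}\label{eq:B}
\norm B_{\M_q}\le c\,h^{\gamma-\eps}R^{\alpha(q)+\eps}\qquad\text{for }0<\eps<\tfrac12 .
\end{equation}

Let $\check b(\xi',\vartheta)$ be the inverse Fourier transform of $b$ in its last variable. Then
\begin{equation}\label{eq:duhamel}
\Op(B)f(\cdot,x_2)=\frac1R\int_\R\mathcal E(x_2-z)f(\cdot,z)\dif z,\qquad \mathcal E(\tau)=\Op\big(e^{\im\tau\Phi_{g_h}}\check b(\cdot,\tau/R)\big).
\end{equation}
The functions $\check b(\cdot,\vartheta)$ and $\partial_\vartheta\check b(\cdot,\vartheta)$ are bounded by $ch^\gamma(1+|\vartheta|)^{-3}$ in $\hold^2$, and hence in $\M_q(\R^2)$. Fix $a$ equal to one on their supports. We show in Appendix~\ref{app:uniform} that Lemma~\ref{lem:GWZ} implies
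\begin{equation}\label{eq:uniform}
L_q(g_h,a,R')\le h^{-\eps}(R')^{\frac1q+\alpha(q)+\eps}\qquad\text{for all small $h$ and all }R'\ge1 .
\end{equation}
For $j\in\mathbb Z$ and $\vartheta\in[j,j+1]$, write $\check b(\cdot,\vartheta)=\check b(\cdot,j)+\int_j^\vartheta\partial_\vartheta\check b$. Then \eqref{eq:uniform} with $R'=(1+|j|)R$ gives, for $f_0\in\lebe^q(\R^2)$,
\[
\norm{\mathcal E(\tau)f_0}_{\lebe^q(\R^2\times[jR,(j+1)R])}\le c\,(1+|j|)^{-2}h^{\gamma-\eps}R^{\frac1q+\alpha(q)+\eps}\norm{f_0}_{\lebe^q(\R^2)} .
\]
Consider the part of \eqref{eq:duhamel} where $x_2-z\in[jR,(j+1)R]$, and split $f$ into slabs of thickness $R$ in $z$. On each slab, Minkowski's and H\"older's inequalities contribute the factor $R^{-1}R^{1/q'}=R^{-1/q}$. The images of different slabs have bounded overlap. So this part has norm at most $c(1+|j|)^{-2}h^{\gamma-\eps}R^{\alpha(q)+\eps}$, and summation over $j$ gives \eqref{eq:B}.
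\end{proof}

\subsection{Solving the symbol equation in a horn}
The following proposition is the core of the proof.

\begin{proposition}\label{prop:horn}
Let $\alpha\in[0,\frac12]$ be rational, let $\T$ be $\alpha$-dominated by $\A$, and fix a chart. There is $\lambda_*>0$ with the following property. For every $\delta>0$, equation \eqref{eq:factor} has a solution $M$ on some horn which is the sum of a function satisfying Marcinkiewicz bounds in $(t,s)$ and of finitely many thin functions of types $(\lambda,\alpha\lambda-\delta)$ with $\lambda\ge\lambda_*$. If $\alpha=0$, one can take $M=M_0$.
\end{proposition}
\begin{proof}
We write $\cD(t,s)$ for $\cD(\xi(t,s))$, and similarly for other functions. All statements refer to small $t$.

Let $r_1,\dots,r_d$ be those roots of the polynomial $\cD(t,\cdot)$ which tend to $1$, listed with multiplicity. They are Puiseux functions. They are not real, because $\cD$ vanishes on only finitely many lines. Hence $|\operatorname{Im}r_\nu|\ge t^K$ for some $K\ge1$. Choose $\kappa_0$, the reciprocal of a positive integer, such that $\beta$ and all exponents in the $r_\nu$ are integer multiples of $\kappa_0$.

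Dividing $\cD$ by a power of $t$, we obtain a polynomial $Q$ in $(t^{\kappa_0},s)$ with $Q(0,\cdot)\not\equiv0$. The polynomial $Q(0,\cdot)$ vanishes to order $d$ at $1$, and it has no other zero in $|s-1|\le\varrho$ if $\varrho$ is small. Since $M_0$ and $\Pi$ are bounded, $QM_0$ and $Q\Pi$ are polynomials in $(t^{\kappa_0},s)$ as well. If $d=0$, then $M_0$ satisfies Marcinkiewicz bounds and we are done. So let $d\ge1$. We put $\lambda_*=\kappa_0/(24d)$ and $\kappa=\kappa_0/L$, with an integer $L$ so large that
\[
\kappa\le\lambda_*,\qquad(6d+5)\kappa\le\delta .
\]

\emph{Step 1: A finite tree.} Let $\lambda_j=(j+\frac12)\kappa$. Choose $j_*$ with $\lambda_{j_*}\in[\lambda_*,2\lambda_*]$, and $J$ with $\lambda_J\ge K$. A \emph{node} is a pair $\nn=(j,\cc)$, where $j_*\le j\le J$ and the \emph{centre} $\cc$ is the truncation of some $\operatorname{Re}r_\nu$ to the exponents $\le j\kappa$. On level $j_*$ there is only one node, $\oo=(j_*,1)$. Every other node $\nn$ has a parent $\hat\nn$, obtained by truncating once more. We set
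\[
\chi_\nn=\chi\Big(\frac{s-\cc(t)}{t^{\lambda_j}}\Big),\qquad \psi_\nn=\chi_\nn-\sum_{\nn'\text{ child of }\nn}\chi_{\nn'} .
\]
Different centres on level $j$ are at distance at least $c\,t^{j\kappa}$, so the corresponding cut-offs have disjoint supports. Likewise $\chi_{\hat\nn}=1$ on the support of $\chi_\nn$. We claim that
\begin{equation}\label{eq:dist}
|s-r_\nu(t)|\ge\tfrac12t^{\lambda_j+\kappa}\qquad\text{on the support of $\psi_\nn$, for all }\nu .
\end{equation}
For $j=J$ this follows from $|\operatorname{Im}r_\nu|\ge t^K$. If $j<J$ and $\psi_\nn(t,s)\ne0$, then no cut-off of level $j+1$ equals one at $(t,s)$. So $s$ has distance at least $t^{\lambda_{j+1}}$ from all centres of that level. Each $\operatorname{Re}r_\nu$ lies within $O(t^{(j+2)\kappa})$ of one of them, and \eqref{eq:dist} follows.

\emph{Step 2: One matrix for each node.} We claim that there are Puiseux matrices $N_\nn(t)$ and a constant $C$ such that, for every node $\nn=(j,\cc)$ and each of its children $\nn'$,
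\begin{gather}
|N_\nn|\le C,\qquad|N_{\nn'}-N_\nn|\le C\,t^{\alpha\lambda_j},\label{eq:N1}\\
|M_0(t,s)-N_\nn\Pi(t,s)|\le C\,t^{\alpha\lambda_j}\qquad\text{whenever }|s-\cc(t)|\le3t^{\lambda_j}.\label{eq:N2}
\end{gather}
If $\alpha=0$, we take all $N_\nn=0$. In general, let $C(t)$ be the least constant for which \eqref{eq:N1} and \eqref{eq:N2} can be met at a given $t$. It is finite and attained, and it is a Puiseux function. By (P2) it suffices to show that $C(t)$ is bounded.

Suppose that $C(t)\to\infty$. With the constant $C(t)/2$ the conditions are inconsistent. By continuity, they remain so if we impose \eqref{eq:N2} only where $\A[\xi(t,s)]$ has maximal rank, as this omits finitely many $s$. Now \eqref{eq:N1} describes a compact convex subset of a fixed finite dimensional space, and each pair $(\nn,s)$ in \eqref{eq:N2} describes a closed convex set. By Helly's theorem, a bounded number of pairs $(\nn_i,s_i)$ is already inconsistent with \eqref{eq:N1}. By (P2) we may take the $s_i$ to be Puiseux functions and the $\nn_i$ to be independent of $t$.

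The $s_i$ and all the centres form a cluster. Apply Definition~\ref{def:dom} to it. Let $M_i$ be the matrix attached to $s_i$, and let $N_\nn$ be the matrix attached to the centre of $\nn$. Then \eqref{eq:N1} holds with a bounded constant. Multiplying $M_i\A=\T$ by $\A^\dagger$ gives $M_i\Pi=M_0$ at $(t,s_i)$. At this point, with $j$ the level of $\nn_i$,
\[
|M_0-N_{\nn_i}\Pi|=|(M_i-N_{\nn_i})\Pi|\le c\,t^{\alpha\lambda_j}.
\]
So the selected conditions can be met with a bounded constant, which is a contradiction.

\emph{Step 3: The solution.} Put $E_\nn=M_0-N_\nn\Pi$ and
\[
N=N_\oo+\sum_{\nn\ne\oo}\chi_\nn(N_\nn-N_{\hat\nn})=(1-\chi_\oo)N_\oo+\sum_\nn\psi_\nn N_\nn .
\]
Since $\sum_\nn\psi_\nn=\chi_\oo$, the solution \eqref{eq:general} takes the form
\begin{equation}\label{eq:M}
M=N_\oo+\sum_{\nn\ne\oo}\chi_\nn(N_\nn-N_{\hat\nn})+\sum_\nn\psi_\nn E_\nn+(1-\chi_\oo)E_\oo .
\end{equation}
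By \eqref{eq:N1} and (P1), $N_\oo$ satisfies Marcinkiewicz bounds, and each term of the first sum is thin of type $(\lambda_j,\alpha\lambda_j-\kappa)$. It remains to treat the last two contributions.

\emph{Step 4: The terms $\psi_\nn E_\nn$.} Substitute $s=\cc(t)+t^{\lambda_j}\sigma$. Then $E_\nn=P_\nn/Q_\nn$, where $P_\nn$ and $Q_\nn$ are polynomials in $\sigma$ with Puiseux coefficients. Here $Q_\nn$ is $\cD$ divided by a power of $t$, chosen so that its largest coefficient is comparable to one. By \eqref{eq:N2}, $|P_\nn|\le c\,t^{\alpha\lambda_j}$ for $|\sigma|\le3$. The same bound then holds for the coefficients of $P_\nn$ and, by (P1), for their images under powers of $t\partial_t$.

On polynomials of bounded degree, any norm is multiplicative up to constants. Hence $|Q_\nn|$ is comparable to $\prod|\sigma-\sigma_\nu|/(1+|\sigma_\nu|)$, where the product runs over its roots. The roots which do not come from $r_1,\dots,r_d$ tend to infinity, so their factors tend to one. By \eqref{eq:dist}, we obtain $|Q_\nn|\ge c\,t^{d\kappa}$ on the support of $\psi_\nn$. There the quotient rule gives
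\[
|(t\partial_t)^i\partial_\sigma^lE_\nn|\le c\,t^{\alpha\lambda_j-6d\kappa}\qquad(i+l\le5).
\]
Each such derivative of $\psi_\nn$ costs at most a factor $t^{-\kappa}$. So $\psi_\nn E_\nn$ is thin of type $(\lambda_j,\alpha\lambda_j-\delta)$.

\emph{Step 5: The outer term.} Let $\lambda=\lambda_{j_*}$, so that $12d\lambda\le\kappa_0$, and let $F$ be $M_0$ or $\Pi$. The limit $F(0,s)$ is a bounded rational function of one variable, hence smooth. Moreover,
\[
F(t,s)-F(0,s)=t^{\kappa_0}\frac{\widetilde P(t^{\kappa_0},s)}{Q(t^{\kappa_0},s)\,Q(0,s)}
\]
with a polynomial $\widetilde P$. For $t^\lambda\le|s-1|\le\varrho$, the denominator has modulus at least $c\,t^{2d\lambda}$. Therefore $(1-\chi_\oo)(F-F(0,\cdot))$ and its derivatives $(t\partial_t)^i\partial_s^l$ of order at most three are
\[
O(t^{\kappa_0-8d\lambda-3\lambda})=O(t^\lambda).
\]
With $E^0(t,s)=M_0(0,s)-N_\oo(t)\Pi(0,s)$ we split
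\[
(1-\chi_\oo)E_\oo=(1-\chi_\oo)(E_\oo-E^0)+E^0-\chi_\oo E^0 .
\]
The first two terms satisfy Marcinkiewicz bounds. For the third, note that $E^0(t,1+t^\lambda\sigma)-E^0(t,1)$ is $O(t^\lambda)$ for $|\sigma|\le2$, together with all its derivatives $(t\partial_t)^i\partial_\sigma^l$. At $s=1+2t^\lambda$ we have $E^0=E_\oo+O(t^\lambda)=O(t^{\alpha\lambda})$ by \eqref{eq:N2}. Hence the Puiseux function $E^0(t,1)$ is $O(t^{\alpha\lambda})$. By (P1), $\chi_\oo E^0$ is thin of type $(\lambda,\alpha\lambda)$.

This accounts for all terms in \eqref{eq:M}. If $\alpha=0$, then $N=0$ and $M=M_0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:full} and~\ref{thm:critical}}
\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $q>q_*$, then $q>4$ and $\alpha(q)>\alpha_*$. So (a) follows from Proposition~\ref{prop:nec}.

For (b), the inclusions between the spaces $\M_q$ allow us to assume $4\le q<q_*$. Choose a rational $\alpha\in(\alpha(q),\alpha_*)$. In each chart, apply Proposition~\ref{prop:horn} with $\delta<(\alpha-\alpha(q))\lambda_*$. By Lemma~\ref{lem:thin}, each thin term $F$ then satisfies $\norm{\phi(t/h)F}_{\M_q}\le c\,h^\eta$ for some $\eta>0$. This is summable over $h=2^{-i}\varrho$, $i\ge0$. Hence $\chi(t/\varrho)\chi((s-1)/\varrho)M\in\M_q$ for small $\varrho$, and this multiplier solves \eqref{eq:factor} on a horn. Lemma~\ref{lem:loc} now provides a global solution $M\in\M_q$. Then $\T u=\Op(M)\A u$, and \eqref{K} follows.

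The assertion on \eqref{KMS} follows from Lemma~\ref{lem:helm}, because $p^*\ge\frac32>q_*'$. The possible values of $q_*$ are provided by Examples~\ref{ex:schr} and~\ref{ex:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Theorem~\ref{thm:critical} gives (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a)$\Rightarrow$(b) is clear. Suppose that (b) holds, and fix a cluster. In the notation of the proof of Proposition~\ref{prop:nec}, $C_\alpha$ is bounded for every rational $\alpha\in[0,\frac12)$. Since
\[
C_{1/2}(t)\le t^{-(1/2-\alpha)\max k_{ij}}\,C_\alpha(t),
\]
the Puiseux function $C_{1/2}$ is $O(t^{-\eps})$ for every $\eps>0$. It is thus bounded, which is (c). Finally, (a)$\Rightarrow$(e)$\Rightarrow$(b) by Lemma~\ref{lem:helm}.
\end{proof}

\section{Sharp KMS-inequalities: The case of square matrices}\label{sec:square}
\subsection{Three dimensions}
Theorem~\ref{thm:square}(a) rests on the fact that a cubic has too few monomials to vanish twice along a curved arc $(t,t^\beta)$ at leading order.

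\begin{proposition}\label{prop:cubic}
Let $n=3$, and let $\A,\T$ have real coefficients and satisfy \eqref{R}. Suppose that $kr\le3$, where $r$ is the maximal rank of $\A[\xi]$. Then \eqref{eq:factor} has a solution which belongs to $\M_q$ for all $1<q<\infty$.
\end{proposition}
\begin{proof}
We may assume $r\ge1$. Fix a chart, write $\beta=b/a$ in lowest terms, and put $t=\tau^a$. Note that $b\ge2$. We construct a solution $M$ which is real analytic in $(\tau,s)$ near $(0,1)$. Such a function satisfies Marcinkiewicz bounds in $(t,s)$, so Lemma~\ref{lem:loc} then finishes the proof.

Let $G(\tau,s)\subset W\oplus Z$ be the range of $(\A[\xi],\T[\xi])$ at $\xi=\xi(t,s)$. By \eqref{R}, it has dimension at most $r$ and lies in the closed cone
\[
\mathcal K=\{(w,z)\mid|z|\le c|w|\}.
\]
It suffices to find an analytic family of subspaces $H(\tau,s)$ of constant dimension such that $H(0,1)\subset\mathcal K$, and such that $G\subset H$ on a dense set. Indeed, the projection to $W$ is then injective on $H$ near $(0,1)$. If $(F_W,F_Z)$ is an analytic frame of $H$, we can take $M=F_Z(F_W^\top F_W)^{-1}F_W^\top$.

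\emph{Step 1: A minor with at most a simple zero.} Choose $r$ generically independent columns of $(\A[\xi],\T[\xi])$. Their $r\times r$ minors are forms of degree at most three, hence linear combinations of the monomials $\tau^{ai+bl}s^l$ with $i+l\le3$. Divide all of them by the lowest power $\tau^e$ which occurs, and call the results $\omega_I$.

In the solutions of $ai+bl=e$, the numbers $i$ are congruent modulo $b$. Since $b\ge2$ and $0\le i\le3$, there are at most two solutions. So each $\omega_I(0,\cdot)$ has at most two terms. Unless it vanishes identically, it has at most a simple zero at $s=1$. If possible, choose $f=\omega_I$ with $f(0,1)\ne0$. Otherwise all $\omega_I(0,1)$ vanish, and we choose $f=\omega_I$ with $\partial_sf(0,1)\ne0$.

After a permutation of the coordinates of $W\oplus Z$, we have $G=\{(x,Xx)\mid x\in\R^r\}$ wherever $\tau f\ne0$. By Cramer's rule, every minor of the matrix $X$, of any size, has the form $\pm\omega_I/f$. If $X$ extends analytically to $(0,1)$, we let $H$ be its graph, and we are done.

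\emph{Step 2: The pole has rank one.} In the remaining case $f$ is a unit times $s-\cc(\tau)$, with $\cc$ analytic. Hence
\[
X=X_1(\tau,s)+\frac{X_2(\tau)}{s-\cc(\tau)},
\]
where $X_1,X_2$ are analytic and $X_2\not\equiv0$. Also $X_2(0)=0$, because all $\omega_I(0,1)$ vanish. The $2\times2$ minors of $X$ have at most simple poles along $s=\cc(\tau)$, so those of $X_2$ vanish. Therefore $X_2=\tau^\nu g(\tau)\otimes\ell(\tau)$ with $\nu\ge1$ and analytic vectors $g,\ell$ which do not vanish at $0$. The analytic family
\[
H=\{(x,X_1x+\mu g)\mid x\in\R^r,\ \mu\in\R\}
\]
contains $G$. Given a real $\vartheta\ne0$, let $\tau\searrow0$ along $s=\cc(\tau)+\tau^\nu/\vartheta$. Since $G\subset\mathcal K$, we find
\[
\big(x,\ X_1(0,1)x+\vartheta\langle\ell(0),x\rangle g(0)\big)\in\mathcal K\qquad\text{for all }x\in\R^r .
\]
These vectors are dense in $H(0,1)$; this is where real coefficients are needed. Hence $H(0,1)\subset\mathcal K$.
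\end{proof}

For part maps on $\R^{3\times3}$ we have $k=1$ and $r\le3$. So Proposition~\ref{prop:cubic} and Lemmas~\ref{lem:helm} and~\ref{lem:restrict} prove Theorem~\ref{thm:square}(a). The same argument applies on $\R^{m\times3}$ for any $m$, provided that $\sA$ has at most three scalar components.

\subsection{Four and more dimensions}
\begin{proof}[Proof of Theorem~\ref{thm:square}(b)]
Let $n\ge4$. Regard the first four components of a vector in $\R^n$ as $v=(v_1,v_2)\in\C^2$, and ignore the others. We define part maps through the symbols
\[
\A[\xi]v=\begin{pmatrix}\xi_1&\xi_2\\\xi_2&\xi_3\end{pmatrix}v+\im\xi_4v,\qquad\T[\xi]v=\xi_4v_1 .
\]
The matrix is real and symmetric, so $|\A[\xi]v|\ge|\xi_4||v|$. Thus \eqref{R} holds, and \eqref{K} holds for $q=2$.

Conversely, assume \eqref{K}. Let $\mathbf e_j$ be the standard basis, and apply Lemma~\ref{lem:restrict} with
\[
(f_0,f_1,f_2)=(R^2\mathbf e_3+\mathbf e_4,\ \mathbf e_1,\ R\,\mathbf e_2),\qquad U=\big(\varphi,-R^{-1}\Op(\zeta_2)\varphi\big).
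\]
Then $\T'U=\varphi$ and $\A'U=\big(\Op(\zeta_1-\zeta_2^2+\im)\varphi,\,-\im R^{-1}\Op(\zeta_2)\varphi\big)$. Letting $R\to\infty$, we obtain \eqref{eq:KT}. Hence $q=2$, and Lemma~\ref{lem:helm} gives the statement on \eqref{KMS}.
\end{proof}

\section{KMS-inequalities with a small loss, and examples}\label{sec:loss}
\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Assume \eqref{R} and fix $\theta$. We apply Proposition~\ref{prop:horn} with $\alpha=0$ and $\delta=\theta/2$, and Lemma~\ref{lem:thin} with the exponent $4$, for which $\alpha(4)=0$. Take the functions $\Theta_j$ of Lemma~\ref{lem:loc} for sufficiently small horns. Summation over dyadic ranges of $t$ gives
\[
\norm{\Theta_j\mathbf 1_{\{t\ge h\}}M_0}_{\M_q}\le c\,h^{-\theta}\qquad\text{for small }h .
\]
On the rest of the horn we use a constant matrix $M_*$ with $M_*\A[e_0]=\T[e_0]$. In the coordinates of the chart, every monomial of $\T[\xi]-M_*\A[\xi]$ contains $\xi_1$ or $\xi_2$. On $H_j\cap\{t<h\}$ we have $|\xi_1|,|\xi_2|\le h\xi_0$, and by scaling $\mathbf 1_{\{|\xi_i|\le h\xi_0\}}\xi_i/\xi_0$ has $\M_q$-norm $ch$ for $i=1,2$. Altogether,
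\[
\norm{\T u}_{\lebe^q}\le c\,h^{-\theta}\norm{\A u}_{\lebe^q}+c\,h\,\norm{\D^ku}_{\lebe^q}\qquad\text{for small }h .
\]
If $\A u=0$, let $h\to0$. Otherwise take for $h$ a small multiple of $\norm{\A u}_{\lebe^q}/\norm{\D^ku}_{\lebe^q}$. This proves \eqref{eq:loss}. The version for incompatible fields follows from the Helmholtz decomposition and \eqref{eq:helm}.

Conversely, testing \eqref{eq:loss} with plane waves gives $|\T[\xi]v|\le c_\theta|\A[\xi]v|^{1-\theta}$ for $|\xi|=1$ and $|v|\le1$. The maximum of $|\T[\xi]v|$ over such $\xi,v$ with $|\A[\xi]v|\le t$ is therefore a Puiseux function which is $O(t^{1-\theta})$ for every $\theta$. By (P1) it is $O(t)$, and this is \eqref{R}.
\end{proof}

The next two examples are scalar operators on $\R^3$ with complex coefficients. By Appendix~\ref{app:first}, each of them yields a pair of part maps with the same set of admissible exponents. We use standard coordinates and put $S(\xi)=\xi_1\xi_3-\xi_2^2$.

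\begin{example}[Only $q=2$]\label{ex:schr}
Let $\A[\xi]=S+\im\xi_3^2$ and $\T[\xi]=\xi_3^2$. Then \eqref{R} holds. Restriction to the plane $\xi_3=1$ turns \eqref{K} into \eqref{eq:KT}. So \eqref{K} holds only for $q=2$, and $q_*=4$. As a real system this pair has $kr=4$, so the bound in Proposition~\ref{prop:cubic} is sharp. The corresponding part maps act on $\R^{6\times3}$.

If we take $\A[\xi]=(S,\xi_3^2)^\top$ instead, then \eqref{K} is trivial for all $q$. Yet $M_0\notin\M_q$ for $q\ne2$, because its entries are, up to sign, the real and imaginary parts of $\xi_3^2/(S+\im\xi_3^2)$. Hence the correction $N$ in \eqref{eq:general} cannot be omitted.
\end{example}

\begin{example}[Every rational $q_*>4$]\label{ex:all}
Let $j,l$ be integers with $0<2l<j$. With $\rho=\xi_2^2+\xi_3^2$ we put
\[
\A[\xi]=S\,|\xi|^{2j+2l}+\im\rho^{j+1}|\xi|^{2l},\qquad\T[\xi]=\rho^{j+l+1}.
\]
Off the line $\R\mathbf e_1$, the only solution of \eqref{eq:factor} is the smooth bounded function $M_0=\T/\A$. So only charts with $e_0\in\R\mathbf e_1$ matter. In such a chart $\rho$ is comparable to $t^2$, and $|\A|$ is comparable to $|S|+t^{2j+2}$. We have $|\partial_s\rho|\le c\,t^2$ and $|\partial_sS|\le c\,t^\beta$. If $\beta<2$, then $|S|\ge c\,t^\beta$ for $s$ near $1$, because $\nabla S(e_0)\ne0$. In all cases $|\partial_sS|\le c(|S|+t^2)$, and thus
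\[
|M_0|\le c\,t^{2l},\qquad|\partial_sM_0|\le c\,t^{2l-2j}.
\]
It follows that $|M_0(t,s)-M_0(t,s')|\le c|s-s'|^{l/j}$. Now take the standard basis, $\beta=2$, $s_1=1$ and $s_2=1+t^{2j}$. The two values of $M_0$ are asymptotic to $t^{2l}/\im$ and $t^{2l}/(1+\im)$, so the exponent $l/j$ cannot be improved. Hence $\alpha_*=l/j$ and $q_*=4j/(j-2l)$, which is an arbitrary rational number above $4$.
\end{example}

\begin{OQ}\label{OQ}
For general systems on $\R^3$ our results leave three cases open. If $0<\alpha_*<\frac12$, we do not decide the endpoint $q=q_*$, nor the exponents $q\le q_*'$, which lie outside the range relevant for \eqref{KMS}. If $\alpha_*=0$, we do not decide which pairs satisfy \eqref{K} without loss at a given $q\le4$, $q\neq2$. For $n\ge4$ we have no analogue of Theorem~\ref{thm:full}.
\end{OQ}

\appendix
\section{Two reductions}
\subsection{Proof of \eqref{eq:uniform}}\label{app:uniform}
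We deduce \eqref{eq:uniform} from Lemma~\ref{lem:GWZ} without tracking how its constant depends on $g$. By (P1) there is $\eta>0$ such that $g_h-x^\beta=O(h^\eta)$ in every $\hold^j$-norm on compact subsets of $(0,\infty)$.

Suppose that \eqref{eq:uniform} fails for pairs $(h_\nu,R_\nu)$ with $h_\nu\to0$. We may assume $h_\nu\le2^{-\nu^2}$. Split $a$ smoothly into $O(8^\nu)$ pieces of $\M_q$-norm at most $C^\nu$, each supported where $\xi_1/\xi_0$ lies in an interval of length $8^{-\nu}$. One piece $a_\nu$ satisfies
\[
L_q(g_{h_\nu},a_\nu,R_\nu)\ge c\,8^{-\nu}h_\nu^{-\eps}R_\nu^{\frac1q+\alpha(q)+\eps}.
\]
We have $g_h(\sigma x)=\sigma^\beta g_{\sigma h}(x)$. Dilating $\xi_1$ and $\tau$, and changing $h_\nu$ and $R_\nu$ by bounded factors, we may therefore assume that the interval of $a_\nu$ is centred at $1+2^{-\nu}$. For large $\nu_0$ the function
\[
g(x)=x^\beta+\sum_{\nu\ge\nu_0}\chi\big(4^\nu(x-1-2^{-\nu})\big)\big(g_{h_\nu}(x)-x^\beta\big)
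\]
is smooth, satisfies $g''>0$, and agrees with $g_{h_\nu}$ on the $\nu$-th interval. Apply Lemma~\ref{lem:GWZ} to $g$ and to one amplitude which equals $1$ on the supports of all $a_\nu$. This gives $h_\nu^{-\eps}\le C^\nu$ for some $C$, contradicting the decay of $h_\nu$. \qed

\subsection{Reduction to part maps}\label{app:first}
Let $k\geq2$. Write $\A u=\widetilde\A\,\D^{k-1}u$ and $\T u=\widetilde\T\,\D^{k-1}u$, where $\widetilde\A,\widetilde\T$ are first order operators on fields $U$ of symmetric $V$-valued $(k-1)$-tensors. Let $\mathbb BU=(\partial_iU_{jI}-\partial_jU_{iI})_{i,j,I}$. We claim that \eqref{K} is equivalent to
\begin{equation}\label{eq:first}
\norm{\widetilde\T U}_{\lebe^q}\le c\,\norm{(\widetilde\A U,\mathbb BU)}_{\lebe^q}.
\end{equation}
One direction follows by taking $U=\D^{k-1}u$. For the other we may assume, by density, that $\widehat U\in\hold_c^\infty(\R^3\setminus\{0\})$. The kernel of $\mathbb B[\xi]$ is $\{v\otimes\xi^{\otimes(k-1)}\mid v\in V\}$, which has constant dimension for $\xi\ne0$. Projecting onto it, we get $U=\D^{k-1}u+U'$ with $\norm{\D U'}_{\lebe^q}\le c\norm{\mathbb BU}_{\lebe^q}$ by Mikhlin's theorem. Applying \eqref{K} to $u$ gives \eqref{eq:first}. After separating real and imaginary parts, both sides of \eqref{eq:first} are given by part maps applied to $\D U$. \qed

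\end{document}
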